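\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{mcorollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\length}{\mathrm{length}}

\begin{document}

\title[Minimal fibres with principal curvatures close to one]{Minimal fibres and Heegaard surfaces with principal curvatures close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal fibre or Heegaard surface of a closed hyperbolic $3$-manifold has a principal curvature greater than $1$ somewhere.
Breslin bounded the excess from below in terms of the genus and the injectivity radius.
We show that there is no such gap in terms of the genus alone: in every genus $g\geq 2$ there are embedded, strictly stable minimal fibres and Heegaard surfaces whose largest principal curvature is arbitrarily close to $1$.
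Immersed fibres with this property exist, in any number, in manifolds of bounded volume.
For fibres of least area, on the other hand, we prove a gap depending only on the genus.
\end{abstract}
\maketitle

\section{Introduction}
For a closed minimal surface $\Sigma$ in a hyperbolic $3$-manifold, let $\lambda(\Sigma)$ be the maximum of its principal curvatures.
Since the work of Uhlenbeck \cite{Uh} and Epstein \cite{Ep}, the value $\lambda=1$ has been known to be a threshold.
If $\lambda(\Sigma)\leq 1$, then $\Sigma$ is $\pi_1$-injective, and in the corresponding covering it is embedded and is the only closed minimal surface.
This covering is quasi-Fuchsian if $\lambda(\Sigma)<1$, and by Nguyen--Schlenker--Seppi \cite{NSS} also if $\lambda(\Sigma)=1$.
In particular, a minimal surface which is a fibre of a fibration over the circle, or a Heegaard surface, has $\lambda(\Sigma)>1$.

The \emph{gap problem} asks whether $\lambda(\Sigma)$ is bounded away from $1$ for such surfaces.
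Breslin \cite{Br} proved that embedded minimal fibres and Heegaard surfaces satisfy $\lambda(\Sigma)\geq 1+\delta$, where $\delta>0$ depends on an upper bound for the genus and a lower bound for the injectivity radius of the manifold.
Farre and Vargas Pallete \cite{FV} obtained a gap for least area fibres along certain families of fibred manifolds.
Huang and Lowe \cite{HL} took up the problem of a gap depending only on the genus.
They showed that along a sequence of doubly degenerate manifolds violating such a gap, the pieces into which the surfaces degenerate must have different algebraic and geometric limits (Theorem E of the arXiv text).

We shall show that such sequences exist, so that the gap problem has a negative answer in every genus, both for fibres (Theorem \ref{fibre}) and for Heegaard surfaces (Theorem \ref{Heegaard}).
Our surfaces are embedded and strictly stable.
A variant of the construction gives arbitrarily many stable minimal fibres with $\lambda$ close to $1$, in a manifold of bounded volume, which are not embedded even in the infinite cyclic covering (Theorem \ref{wrapped}).
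Thus none of the four conclusions recalled above (injectivity, embeddedness, uniqueness, and being quasi-Fuchsian) survives when $1$ is replaced by $1+\epsilon$, even if $\epsilon$ is allowed to depend on the genus.

These fibres minimise area only locally, and this is unavoidable.
In Theorem \ref{gap} we shall prove a gap for least area fibres with no assumption on the injectivity radius.
We do not know whether this gap is independent of the genus.
A gap theorem for fibred manifolds has also been announced in a version of \cite{HL} whose hypotheses we have not been able to compare with ours.
Theorem \ref{gap} may overlap with it; by Theorem \ref{fibre}, no such statement can cover all embedded stable fibres of a given genus.

Our surfaces are first built in a cusped manifold, which is a geometric limit of the closed ones, as in Kerckhoff--Thurston \cite{KT}.
The cusped manifold is assembled from the blocks used by Agol \cite{Ag}.
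The surfaces consist of totally geodesic pairs of pants joined by annuli in the cusps.
Tubing of this kind goes back to Freedman--Freedman \cite{FF} and Cooper--Long \cite{CL}, and wrapping around a cusp to Anderson--Canary \cite{AC}; see \cite{Oh} for such surfaces in general geometric limits.
For the annuli we take parabolic catenoids, whose largest principal curvature is exactly $1$.
The error made in gluing is small when every catenoid is wide.
The main point is that all of them can be wide while the surface remains an embedded fibre, provided that some pass above their cusps and the others below.

\section{Preliminaries}
\subsection{Generalities}
Throughout, $S$ is a closed orientable surface of genus $g\geq 2$, and hyperbolic $3$-manifolds are complete and orientable.
We use the upper half-space $\{(x,y,z)\mid z>0\}$ as a model of $\hyp$.

We need three standard facts.
First, by the Margulis lemma, if two loops of length at most $D$ based at a point of a hyperbolic $3$-manifold do not commute, then the injectivity radius there is bounded below in terms of $D$.
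Secondly, a limit of discrete faithful representations of a non-abelian free group is discrete and faithful \cite{Jo}.
Thirdly, if a hyperbolic $3$-manifold homotopy equivalent to $S$ has no cusps and is not quasi-Fuchsian, then it contains closed geodesics outside any given compact set \cite{Bo}.

\subsection{Minimal surfaces}
For a two-sided immersed surface, we denote the second fundamental form by $A$ and its trace by $H$.
The \emph{normal graph} of a function $v$ is obtained by moving each point the signed distance $v$ along the normal geodesic.
Up to sign, the linearisation of its mean curvature at $v=0$ is the Jacobi operator
\[ J=\Delta+|A|^2-2 .\]
A closed minimal surface is \emph{strictly stable} if $-J$ is positive definite.
An immersion has \emph{least area} if it minimises area in its homotopy class.
A minimal surface with principal curvatures $\pm\lambda$ has Gaussian curvature $-1-\lambda^2$.

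\subsection{Dehn filling and geometric convergence}\label{filling}
Let $X$ be a hyperbolic $3$-manifold of finite volume.
Let $M_n$ be obtained by filling all its cusps, along slopes which leave every finite set as $n\to\infty$.
By Thurston's theorem (\cite{Th}, \cite[Chapter E]{BP}), $M_n$ is hyperbolic for large $n$, and has smaller volume than $X$.
Moreover, on any compact subset of $X$, the inclusion into $M_n$ is isotopic to an embedding $\rho_n$ such that the metrics pulled back by $\rho_n$ converge smoothly to the metric of $X$.

Let $c$ be a simple closed curve on a level surface of $S\times I$, and use this surface to define its longitude.
Surgery along the slope `meridian plus $n$ longitudes' amounts to regluing the level surface by a power of the Dehn twist about $c$.
The result is therefore again a product.
We call this the \emph{$n$-twist filling}.

\subsection{The parabolic catenoid}\label{catenoid}
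For $h>0$, set
\[ Y_h(z)=\int_0^z\frac{t^2\,dt}{\sqrt{h^4-t^4}}\quad (0<z\leq h),\qquad \kappa=2Y_1(1).\]
The two graphs $y=Y_h(z)$ and $y=\kappa h-Y_h(z)$ form a complete, properly embedded analytic surface $\mathcal C_h\subset\hyp$, invariant under translations in $x$.
This is the parabolic catenoid of do Carmo--Dajczer \cite{dCD}.
It is an arch of \emph{height} $h$ and \emph{width} $\kappa h$, tangent to the horosphere $z=h$ along a horocycle, which we call its \emph{ridge}.
All the $\mathcal C_h$ are congruent, by dilations.

\begin{lemma}\label{arch}
The surface $\mathcal C_h$ is minimal, with principal curvatures $\pm\lambda$, where $\lambda=z^2/h^2\in(0,1]$.
All covariant derivatives of $A$ are bounded, and
\[ J(1+\lambda)=-2+2\lambda^2-4\lambda^3<-1 .\]
\end{lemma}
\begin{proof}
Parametrise the profile curve by Euclidean arc length, with $(y',z')=(\cos\theta,\sin\theta)$.
Then $\cos\theta=z^2/h^2$, and hence $\theta'=-2z/h^2$.
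With respect to the upward normal, the hyperbolic principal curvatures are $\cos\theta=\lambda$ in the $x$-direction and $z\theta'+\cos\theta=-\lambda$ along the profile.
With respect to hyperbolic arc length, $\theta$ and $\log z$ have derivatives $-2\cos\theta$ and $\sin\theta$, which gives the bounds on the derivatives of $A$.

The Hessian of $1/z$ on $\hyp$ is $1/z$ times the metric, so $\Delta(1/z)=2/z$ on a minimal surface.
Since $|\nabla\log z|^2=\sin^2\theta=1-\lambda^2$, we get $\Delta\log z=-1-\lambda^2$ and $\Delta\lambda=\lambda(2-6\lambda^2)$.
Thus $J\lambda=-4\lambda^3$ and $J1=2\lambda^2-2$.
Finally, $2\lambda^2-4\lambda^3\leq 2/27$.
\end{proof}

\section{The main results}
\subsection{Non-existence of a gap}
Our first two theorems show that the injectivity radius cannot be removed from Breslin's theorem.

\begin{theorem}\label{fibre}
For every $g\geq2$ and $\epsilon>0$, there are a closed hyperbolic $3$-manifold $M$ fibring over the circle with fibre of genus $g$, and an embedded, strictly stable minimal surface $\Sigma\subset M$ isotopic to the fibre, such that $\lambda(\Sigma)<1+\epsilon$.
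\end{theorem}

\begin{theorem}\label{Heegaard}
For every $g\geq2$ and $\epsilon>0$, there is a closed hyperbolic $3$-manifold $M$ with a Heegaard surface $\Sigma$ of genus $g$ which is minimal, strictly stable, and satisfies $\lambda(\Sigma)<1+\epsilon$.
\end{theorem}

In both theorems the volume of $M$ can be taken to be $O(\epsilon^{-1/2})$ as $\epsilon\to 0$ with $g$ fixed.
Huang and Lowe \cite{HL} showed that for a fixed genus, the condition $\lambda\leq1$ keeps the Hausdorff dimension of the limit set away from $2$.
This too fails as soon as the threshold is passed.

\begin{mcorollary}\label{qf}
For every $g\geq2$ and $\epsilon>0$, there is a quasi-Fuchsian manifold of genus $g$ whose limit set has Hausdorff dimension greater than $2-\epsilon$, and which contains an embedded, incompressible, strictly stable closed minimal surface with $\lambda<1+\epsilon$.
\end{mcorollary}

\subsection{Wrapped fibres}
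A least area fibre is embedded, by Freedman--Hass--Scott \cite{FHS}.
Stable fibres behave differently.

\begin{theorem}\label{wrapped}
For every $g\geq2$ there is $V>0$ with the following property.
For every $\epsilon>0$ and $N\in\mathbb N$, some closed hyperbolic $S$-bundle over the circle of volume less than $V$ contains $N$ distinct strictly stable minimal immersed surfaces homotopic to the fibre, each with $\lambda<1+\epsilon$, none of which lifts to an embedding in the infinite cyclic covering.
\end{theorem}

\subsection{Least area fibres}
\begin{theorem}\label{gap}
For every $g\geq2$ there is $\epsilon_g>0$ with the following property.
Let $f$ be a $\pi_1$-injective least area immersion of $S$ into a hyperbolic $3$-manifold without cusps.
If $\lambda(f)<1+\epsilon_g$, then $f_*\pi_1(S)$ is quasi-Fuchsian.
In particular, a least area fibre of genus $g$ in a closed hyperbolic $3$-manifold has $\lambda\geq1+\epsilon_g$.
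\end{theorem}

\section{Models of the geometric limits}\label{models}
\subsection{Blocks}
Let $Y$ be a one-holed torus or a four-holed sphere, and let $b,b'$ be essential curves on $Y$ intersecting once or twice respectively.
The manifold
\[ (\mathrm{Int}\,Y\times[0,1])\setminus(b\times\{0\}\cup b'\times\{1\}) \]
has a complete hyperbolic metric of finite volume whose boundary consists of totally geodesic thrice-punctured spheres.
It is made of one or two regular ideal octahedra \cite{Ag}.

We also fix a handlebody $U$ with $\partial U=S$, and a pants decomposition $P$ of $S$ such that $U\setminus P$ has a metric of the same kind.
In other words, $U\setminus P$ is the convex core of a non-Fuchsian maximally cusped free Kleinian group; such groups exist by Thurston's uniformisation theorem (see \cite{KMS}).
We call all these manifolds \emph{blocks}.

There are only finitely many blocks up to isometry.
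Hence we can choose $z_0,w_0>0$ so that the cusps of each block have disjoint neighbourhoods of the form
\begin{equation}\label{block cusp}
\{0\leq y\leq w,\ z\geq z_0\}/(x\sim x+1),\qquad w_0\leq w\leq 1/w_0 .
\end{equation}
We call $w$ the \emph{width} of the cusp.
In \S\S\ref{models}--\ref{proofs}, the letters $C$ and $C'$ denote positive constants depending only on $g$ and these fixed choices.

\subsection{Piling up blocks}
Call two distinct curves of $P$ \emph{adjacent} if they lie on the boundary of a common pair of pants.
This defines a connected graph with $3g-3$ vertices.
Colouring a spanning tree with two colours, we get a partition $P=P^+\sqcup P^-$ such that \emph{every curve in either part is adjacent to a curve in the other}.

For $b\in P$, let $Y_b$ be the component of $S\setminus(P\setminus b)$ containing $b$.
Choose $b'\subset Y_b$ as above, and let $P_b$ be $P$ with $b$ replaced by $b'$.
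A \emph{round} on $P^\pm$ is the sequence of elementary moves $P\to P_b\to P$, performed for each $b\in P^\pm$ in turn.
For an integer $m\geq1$, we consider the sequence of pants decompositions
\[ P=P_{-r},\ \dots,\ P_{-1},\ P_0=P,\ P_1,\ \dots,\ P_s=P \]
consisting of $m$ rounds on $P^+$ before $P_0$, and $m$ rounds on $P^-$ after $P_0$.
Thus the curves of $P^+$ persist above level $0$, and those of $P^-$ persist below it.

Take one block for each move, and pile them up in this order.
That is, glue each upper boundary component of a block, by an isometry, to the next lower boundary component which represents the same pair of pants in $S$.
We close up the pile in one of two ways.
In the \emph{fibred case}, we identify $P_s$ with $P_{-r}$ and read the sequence cyclically.
In the \emph{Heegaard case}, we add a copy of $U\setminus P$ at the bottom and its mirror image at the top.
The neighbourhoods \eqref{block cusp} match up under the gluing and form rank-two cusps.
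Therefore the result is a complete hyperbolic manifold $X$, of volume at most $Cm$.

As in \cite{Ag}, the manifold $X$ is the complement of a link in $S\times S^1$ or in $U\cup (S\times I)\cup U$.
The link has one component for each curve $c$ and each maximal interval of indices $j$ with $c\in P_j$, namely a copy of $c$ on any level in that interval.
(Remove the vertical annuli $c\times\text{interval}$, and collapse the products of pairs of pants with intervals which lie between the blocks.)
Let $M_n$ be the $n$-twist filling of all the cusps of $X$.
By \S\ref{filling}, every level surface disjoint from the link is a fibre of $M_n$ in the fibred case, and a Heegaard surface of $M_n$ in the Heegaard case.

\subsection{Wide annuli}
Let $F\subset X$ be the embedded totally geodesic surface formed by the pairs of pants of $P_0$.
Each $c\in P_0$ determines a cusp of $X$, which contains exactly two ends of $F$.
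These cut its cross-section into an upper and a lower annulus.
We define the \emph{wide annulus} of $c$ to be the upper one if $c\in P^+$, and the lower one if $c\in P^-$.

Lift this cusp to the horoball $\{z\geq z_0\}$, with $c$ acting by $x\mapsto x+1$.
We choose coordinates so that the preimage of $F$ in the horoball is
\[ \{y\in W_c\Z\}\cup\{y\in w_c+W_c\Z\}, \]
where $W_c$ is the period of the cusp group in $y$, and the strip $0\leq y\leq w_c$ covers the wide annulus.

\begin{lemma}\label{wide}
For every $c\in P_0$ we have
\[ w_c\geq mw_0,\qquad W_c-w_c\geq w_0,\qquad W_c\leq Cm .\]
The closed surface obtained by truncating $F$ and adding the wide annuli is isotopic in $X$ to a level surface.
\end{lemma}
\begin{proof}
Each of the two annuli is a non-empty union of cross-sections of cusps of blocks, and widths add up.
This gives the last two inequalities.
If $c\in P^+$, choose $b\in P^-$ adjacent to $c$.
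Then $c$ is a boundary curve of $Y_b$, and $c$ belongs to $P_j$ for all $0\leq j\leq s$.
So each of the $m$ rounds on $P^-$ contributes at least $w_0$ to the width of the upper annulus.
The case $c\in P^-$ is symmetric.
For the last assertion, place the link components corresponding to $P^+\subset P_0$ slightly below level $0$, and those corresponding to $P^-$ slightly above.
\end{proof}

\section{Minimal surfaces in the Dehn fillings}
\subsection{A perturbation lemma}
The following is a standard application of the contraction principle.
We give the proof because it matters that the constants involve no injectivity radius.

\begin{lemma}\label{perturb}
For every $C_0$ there are $\delta_0,C_1>0$ with the following property.
Let $f$ be an immersion of $S$ into a hyperbolic $3$-manifold such that
\begin{enumerate}
\item $|A|$, $|\nabla A|$ and $|\nabla^2A|$ are at most $C_0$,
\item there is a smooth function $u$ with $1\leq u\leq2$ and $Ju\leq-1/2$, and
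\item $\delta=\|H\|_{C^1}\leq\delta_0$.
\end{enumerate}
Then there is a function $v$ with $\|v\|_{C^2}\leq C_1\delta$ whose normal graph is a strictly stable minimal immersion.
Its principal curvatures differ from those of $f$ by at most $C_1\delta$.
\end{lemma}
\begin{proof}
By (1), near every point the lift of $f$ to the universal coverings is a graph with bounded $C^4$-norm over a disc of definite radius.
We measure H\"older norms, of exponent $\alpha=1/2$, in these charts.

Suppose that $|Jv|\leq1$ and that $v/u$ has a positive maximum $\mu$.
At the maximum point, $v-\mu u$ attains its maximum $0$, so $J(v-\mu u)\leq0$ there.
Hence $-1\leq Jv\leq-\mu/2$, and $\mu\leq2$.
Applying this also to $-v$, we obtain $\|v\|_{C^0}\leq4\|Jv\|_{C^0}$ for all $v$.
Thus $J\colon C^{2,\alpha}\to C^{0,\alpha}$ is injective, and is invertible since it has index $0$.
By the interior Schauder estimates in our charts, the norm of $J^{-1}$ is bounded in terms of $C_0$.

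With a suitable sign convention, the mean curvature of the normal graph of a small function $v$ is $H+Jv+Q(v)$, where $Q(0)=0$ and
\[ \|Q(v)-Q(v')\|_{C^{0,\alpha}}\leq C_2\bigl(\|v\|_{C^{2,\alpha}}+\|v'\|_{C^{2,\alpha}}\bigr)\|v-v'\|_{C^{2,\alpha}} \]
with $C_2$ depending only on $C_0$.
For small $\delta_0$, the map $v\mapsto-J^{-1}(H+Q(v))$ is therefore a contraction of a ball of radius $O(\delta)$ in $C^{2,\alpha}$.
Its fixed point gives a minimal immersion, whose first and second fundamental forms are within $O(\delta)$ of those of $f$.

Finally, for every function $\phi$, integration by parts on the surface $f$ gives
\[ \int |\nabla\phi|^2+(2-|A|^2)\phi^2=\int u^2|\nabla(\phi/u)|^2-\frac{Ju}{u}\phi^2\geq\frac14\int\phi^2 .\]
Since $|A|$ is bounded, this quadratic form stays positive definite when the metric and $|A|^2$ are changed by $O(\delta)$, if $\delta_0$ is small.
\end{proof}

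\subsection{Gluing in catenoids}
Fix a smooth function $\chi\colon\R\to[0,1]$ which is $0$ for $z\leq3z_0$ and $1$ for $z\geq4z_0$.
Let $k\geq0$ be an integer.
For $c\in P_0$, define $h_c$ by
\[ \kappa h_c=w_c+kW_c, \]
set $h=\min_c h_c$, and assume $h>5z_0$.
In the cusp of $c$, replace the two ends of $F$ by the projection of the arch
\[ \{y=\chi(z)Y_{h_c}(z)\}\cup\{y=\kappa h_c-\chi(z)Y_{h_c}(z)\},\qquad z_0\leq z\leq h_c, \]
taken modulo $x\mapsto x+1$.
Doing this for all $c$, we get a smooth immersion $f_k\colon S\to X$.
The immersion $f_0$ is an embedding, isotopic to the surface in Lemma \ref{wide}.
The immersion $f_k$ goes $k$ more times around each of these cusps.

\begin{proposition}\label{exact}
There are $h_0$ and $C$, independent of $m$ and $k$, such that if $h\geq h_0$, the following holds for all sufficiently large $n$.
There is a function $v$ with $\|v\|_{C^2}\leq Ch^{-2}$ whose normal graph over $\rho_n\circ f_k$ is a strictly stable minimal surface $\Sigma_{k,n}$ in $M_n$, and
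\[ \lambda(\Sigma_{k,n})\leq1+Ch^{-2}. \]
\end{proposition}
\begin{proof}
Let $u=1+\chi(z)z^2/h_c^2$ on the arch of $c$, and $u=1$ elsewhere.
The surface $f_k$ has three parts.
Where it coincides with $F$, we have $A=0$ and $Ju=-2$.
Where $z\geq4z_0$, it is a parabolic catenoid, and Lemma \ref{arch} applies.
On $[3z_0,4z_0]$, the functions $Y_{h_c}$ and $z^2/h_c^2$ are $O(h^{-2})$ together with each of their derivatives.
So on this part $A$, $\nabla A$ and $\nabla^2A$ are $O(h^{-2})$, and $Ju=-2+O(h^{-2})$.

Hence, for large $h_0$, the immersion $f_k$ satisfies condition (1) of Lemma \ref{perturb} with a uniform constant, its principal curvatures lie in $[-1,1]$, and we have $Ju\leq-1$ and $\|H\|_{C^1}\leq C'h^{-2}$.
Now keep $m$ and $k$ fixed.
As the image of $f_k$ is compact, all these quantities for $\rho_n\circ f_k$ converge to those for $f_k$ as $n\to\infty$.
So Lemma \ref{perturb} applies to $\rho_n\circ f_k$ for large $n$, with $\delta\leq2C'h^{-2}$.
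\end{proof}

\section{Proofs of Theorems \ref{fibre}, \ref{Heegaard}, \ref{wrapped} and Corollary \ref{qf}}\label{proofs}
\subsection{Proofs of Theorems \ref{fibre} and \ref{Heegaard}}
Take $k=0$ and $m$ large.
By Lemma \ref{wide}, every $h_c$ lies between $m/C$ and $Cm$.
Proposition \ref{exact} gives a strictly stable minimal surface $\Sigma_{0,n}$ with $\lambda\leq1+Cm^{-2}$, which is the normal graph over $\rho_n\circ f_0$ of a function bounded by $Cm^{-2}$.
We have to show that it is embedded.

We claim that $f_0(S)$ has an embedded normal neighbourhood of radius $1/(C'm)$.
As its second fundamental form is bounded, it suffices to show that distinct local sheets of its preimage in $\hyp$ are at least $1/(Cm)$ apart.
Two points within distance $\log2$ either both lie outside the horoballs $\{z>2z_0\}$, or both lie in one horoball $\{z\geq z_0\}$.
In the first case the sheets are lifts of $F$.
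Since $F$ consists of boundary components of blocks, and there are finitely many isometry types of blocks, they are a definite distance apart.
In the second case, the preimage in the horoball consists of one arch in each of the regions
\[ jW_c\leq y\leq jW_c+w_c,\quad z\leq h_c\qquad(j\in\Z). \]
A single arch is a small perturbation of part of a fixed catenoid, and has an embedded normal neighbourhood of definite radius.
Two distinct arches are separated by a vertical slab of Euclidean width $W_c-w_c\geq w_0$, and lie below the height $h_c\leq Cm$.
So their hyperbolic distance is at least $1/(C'm)$.
This proves the claim.

For large $n$, the surface $\rho_n\circ f_0(S)$ has an embedded normal neighbourhood of half that radius.
This radius exceeds $Cm^{-2}$ when $m$ is large.
Therefore $\Sigma_{0,n}$ is embedded and isotopic to $\rho_n\circ f_0(S)$.
By Lemma \ref{wide}, it is isotopic to a level surface, which is a fibre of $M_n$ in the fibred case and a Heegaard surface in the Heegaard case.
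It remains to choose $m$ with $Cm^{-2}<\epsilon$.
The volume of $M_n$ is less than $Cm$.
\qed

\subsection{Proof of Corollary \ref{qf}}
Take $M$ and $\Sigma$ as in Theorem \ref{fibre}, and lift $\Sigma$ to the infinite cyclic covering of $M$.
This covering is both an algebraic and a geometric limit of a sequence of quasi-Fuchsian manifolds \cite[Chapter 3]{Mc}.
Since $\Sigma$ is strictly stable, the implicit function theorem gives minimal surfaces in them converging smoothly to $\Sigma$.
The limit set of the fibre group is the whole sphere, and the Hausdorff dimension of limit sets is lower semicontinuous under algebraic convergence \cite{BJ}.
So the dimensions tend to $2$.
\qed

\subsection{Proof of Theorem \ref{wrapped}}
Take the fibred case with $m=1$, and let $V$ be the volume of $X$.
Now every $h_c$ is comparable to $k$.
For a large $k_0$, apply Proposition \ref{exact} to $k=k_0,2k_0,\dots,2^{N-1}k_0$, with $n$ large enough for all these values.
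We get $N$ strictly stable minimal surfaces in $M_n$ with $\lambda<1+\epsilon$.
They are distinct, because the heights which they reach in a given cusp differ by factors close to powers of $2$.

Each cusp neighbourhood becomes a solid torus in $M_n$, whose fundamental group is generated by the longitude $c$.
The map $\rho_n\circ f_k$ agrees with an embedded fibre except on annuli mapped into these solid tori.
Two such annuli with the same boundary are homotopic relative to the boundary, after one is reparametrised by a power of the Dehn twist.
So $\Sigma_{k,n}$, suitably parametrised, is homotopic to the fibre.

Finally, compare the arch of $c$ with its image under an element of the cusp group which shifts $y$ by $\lfloor k/2\rfloor W_c$.
After a dilation, as $k\to\infty$ this pair converges to $\mathcal C_1$ and its translate by half of its width, and these intersect transversely.
The intersection persists under the perturbation of size $O(k^{-2})$.
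Thus $\Sigma_{k,n}$ has an annulus which crosses itself inside one of the solid tori.
This solid torus lifts homeomorphically to the infinite cyclic covering, so the lift of $\Sigma_{k,n}$ is not embedded.
\qed

\section{Proof of Theorem \ref{gap}}
Suppose that the theorem is false.
Passing to coverings, we get hyperbolic $3$-manifolds $N_i$ without cusps, none of them quasi-Fuchsian, and least area immersions $\Sigma_i\to N_i$ of $S$ which are homotopy equivalences, with $\lambda(\Sigma_i)\leq1+1/i$.
We pass to subsequences freely, and use the same symbol for a point of the universal covering $\tilde\Sigma_i$ and its image in $\hyp$.

\subsection{Degenerating annuli}
The curvature of $\Sigma_i$ lies in $[-5,-1]$, so its area is bounded.
We use the thick-thin decomposition of $\Sigma_i$.
There is a system of disjoint simple closed geodesics, possibly empty, whose lengths tend to $0$, such that the lengths of all other primitive closed geodesics are bounded below.
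Fix a small $\eta>0$.
Around each geodesic of the system, take the \emph{collar} bounded by the two equidistant curves of length $\eta$.
The collars are embedded and disjoint, and the distances from their boundaries to their cores tend to infinity.
By the Rauch comparison theorem, the equidistant curve at depth $t$ from a boundary component, before the core is reached, has length $L(t)$ with
\begin{equation}\label{collar}
L(t)\leq2\eta e^{-t},\qquad |L'(t)|\leq\sqrt5\,L(t).
\end{equation}

Let $K_i$ be the closure of the complement of the collars.
Its components have bounded diameter and negative Euler characteristic.
So at each point of $K_i$ there are two non-commuting loops of bounded length.
It follows that there is $\eta_1>0$ such that every non-trivial element of $\pi_1(N_i)$ moves every point of the preimage $\tilde K_i$ by at least $\eta_1$ in $\hyp$.

Consider a lift of a collar to $\tilde\Sigma_i$.
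It is a strip, whose stabiliser is generated by a loxodromic element $c_i$, and $c_i$ moves each point of the strip by at most $\eta$.
If we normalise so that a boundary point of the strip converges in $\hyp$, then $c_i$ converges to an isometry $p$.
The translation length of $p$ is $0$, and all its non-zero powers move the limit point by at least $\eta_1$.
Hence \emph{$p$ is parabolic}.

The next lemma is the only place where the least area hypothesis is used, and it is what fails for the surfaces in Theorem \ref{fibre}.
The area comparison in it is the one familiar from least area surfaces in cusps (see \cite{HW}).

\begin{lemma}\label{far}
Let $y_i,y_i'$ lie on the boundary of one strip.
If their distance in $\tilde\Sigma_i$ tends to infinity, then so does their distance in $\hyp$.
\end{lemma}
\begin{proof}
Suppose not.
We normalise so that $y_i$ and $y'_i$ converge in $\hyp$ and $p$ fixes $\infty$.

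We first reduce to the case where $y_i$ and $y'_i$ lie on opposite boundary lines.
If they lie on the same line, then $y'_i$ is within $\eta$ of $c_i^{k_i}y_i$, where $|k_i|\to\infty$.
So $c_i^{k_i}$ converges to an isometry $q$ commuting with $p$.
For $(a,b)\neq(0,0)$, the element $p^aq^b$ is a limit of non-trivial elements, and moves $\lim y_i$ by at least $\eta_1$.
Thus $\langle p,q\rangle$ is a lattice of horizontal translations.
It follows that the cylinder through $y_i$ equidistant from the axis of $c_i$ has quotient of bounded diameter under $\langle c_i\rangle$.

Now take a point $y''_i$ on the other boundary line.
If $c_i$ has complex length $\ell_i$, its displacement $d$ at distance $r$ from the axis satisfies
\[ \sinh^2(d/2)=\sinh^2(\mathrm{Re}\,\ell_i/2)+|\sinh(\ell_i/2)|^2\sinh^2r .\]
We have $\mathrm{Re}\,\ell_i\to0$, and $d\in[\eta_1,\eta]$ at both $y_i$ and $y''_i$.
So $y''_i$ is within a bounded distance of the cylinder, and we can replace $y_i'$ by a suitable translate of $y''_i$ under $\langle c_i\rangle$.

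Let $\sigma_i,\sigma'_i$ be the unit speed perpendiculars in $\tilde\Sigma_i$ from $y_i,y'_i$ to the core of the strip.
They converge to $1$-Lipschitz paths $\sigma,\sigma'\colon[0,\infty)\to\hyp$.
By \eqref{collar}, $p$ moves $\sigma(t)$ by at most $2\eta e^{-t}$, so the height $z(t)$ of $\sigma(t)$ is at least a constant times $e^t$.
As $(\log z)'\leq1$, the height is comparable to $e^t$, and $1-(\log z)'$ is integrable.
The horizontal component $s(t)$ of the hyperbolic speed satisfies $s^2\leq2(1-(\log z)')$, and hence is square integrable.
The Euclidean horizontal displacement of $\sigma$ up to time $t$ is therefore at most $\int_0^tzs=o(e^t)$.
The same holds for $\sigma'$.
So points of $\sigma$ and $\sigma'$ at the same large height are arbitrarily close in $\hyp$.

Given a small $\delta>0$, we can thus fix $t,t'$ so that for large $i$, the points $\sigma_i(t)$ and $\sigma'_i(t')$ are within $\delta$ in $\hyp$, and the closed equidistant curves $\alpha,\alpha'$ through them have lengths less than $\delta$.
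Set $L=\length(\alpha)+\length(\alpha')$.
By \eqref{collar}, the annulus of $\Sigma_i$ between $\alpha$ and $\alpha'$ has area at least $L/3$.
On the other hand, the lifts of $\alpha$ and $\alpha'$ bound a $c_i$-invariant strip in $\hyp$ ruled by geodesic segments of length at most $3\delta$.
Its quotient is an annulus of area $O(\delta L)$.
Replace the first annulus by the second, parametrised so that the two lifted strips agree on the boundary.
The straight-line homotopy between the strips is equivariant, so the new surface is homotopic to $\Sigma_i$.
For small $\delta$ it has smaller area, which is a contradiction.
\end{proof}

\subsection{Closed geodesics far from the surfaces}
Since $N_i$ is not quasi-Fuchsian, it has a closed geodesic at distance at least $i$ from $\Sigma_i$ which is not homotopic into a collar.
Let $\gamma_i\colon\R\to\tilde\Sigma_i$ be a unit speed lift of the homotopic closed geodesic of $\Sigma_i$.
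Let $r_i$ be the distance function in $\hyp$ from the corresponding axis.
The closed set $T_i=\gamma_i^{-1}(\tilde K_i)$ is non-empty, and both $T_i$ and $r_i\circ\gamma_i$ are invariant under the period of $\gamma_i$.
We choose the parameter so that $0\in T_i$ and
\begin{equation}\label{max}
r_i(\gamma_i(t))\leq r_i(\gamma_i(0))\qquad\text{for all }t\in T_i ,
\end{equation}
and normalise so that $\gamma_i(0)$ is a fixed point $o\in\hyp$.

As their second fundamental forms are bounded, the pointed minimal surfaces $\tilde\Sigma_i$ converge smoothly to a complete minimal immersed surface $\Sigma_\infty$, with principal curvatures in $[-1,1]$.
The $\gamma_i$ converge to a geodesic $\gamma$ of $\Sigma_\infty$, and the $T_i$ to a closed set $T\ni0$.
Since $r_i(o)\to\infty$, the functions $r_i-r_i(o)$ converge to a Busemann function $\beta$.

\begin{lemma}\label{horocycle}
The curve $\gamma$ is a horocycle, along which $\Sigma_\infty$ is tangent to a horosphere.
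\end{lemma}
\begin{proof}
We first show that $\beta\circ\gamma$ is bounded above along some sequence tending to $+\infty$.
If $T$ is not bounded above, this follows from \eqref{max}.
Otherwise, $\R\setminus T_i$ has a component $(s_i,s'_i)$ with $s_i\to\max T$ and $s'_i\to\infty$.
The segment $\gamma_i([s_i,s'_i])$ lies in a strip, with its endpoints on the boundary.
Let $p=\lim c_i$ be the corresponding parabolic element, and $\xi$ its fixed point.

By Lemma \ref{far}, the points $\gamma_i(s'_i)$ leave every compact subset of $\hyp$.
Since $c_i$ moves them by at most $\eta$, they converge to $\xi$.
By \eqref{max} and the convexity of $r_i$, we have $\beta\leq0$ on the ray from $o$ to $\xi$.
So $\beta$ is centred at $\xi$.
For $t>\max T$, the point $\gamma(t)$ is moved by $p$ at most $\eta$, and hence lies in a fixed horoball centred at $\xi$.
Therefore $\beta(\gamma(t))$ is bounded above as $t\to+\infty$.
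The same argument gives a sequence tending to $-\infty$.

Let $\ddot\gamma$ be the acceleration of $\gamma$ in $\hyp$.
It is normal to $\Sigma_\infty$, and $|\ddot\gamma|\leq1$.
The Hessian of $e^\beta$ is $e^\beta$ times the metric, so
\[ (e^{\beta\circ\gamma})''=e^{\beta\circ\gamma}\bigl(1+\langle\nabla\beta,\ddot\gamma\rangle\bigr)\geq0 .\]
A convex function which is bounded above along sequences tending to both $+\infty$ and $-\infty$ is constant.
Hence $\gamma$ lies on a horosphere, and $\ddot\gamma=-\nabla\beta$.
This proves the lemma.
\end{proof}

We conclude by a uniqueness argument of the kind used in \cite{NSS}.
By Lemma \ref{horocycle}, $\Sigma_\infty$ is tangent along $\gamma$ to the parabolic catenoid with ridge $\gamma$.
Two minimal surfaces tangent along an analytic curve coincide near it, by uniqueness in the Cauchy--Kovalevskaya theorem.
By analyticity and completeness, the image of $\Sigma_\infty$ is the whole catenoid.
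Every isometry preserving it preserves the ridge, which is the locus $\lambda=1$, and so fixes a point at infinity.

On the other hand, since $o\in\tilde K_i$, two non-commuting elements of $\pi_1(\Sigma_i)$ move $o$ a bounded distance in $\tilde\Sigma_i$.
They generate a free group, so their limits generate a discrete free group of rank $2$.
This group preserves the image of $\Sigma_\infty$, but has no fixed point at infinity.
This contradiction completes the proof of Theorem \ref{gap}.
\qed

\end{document}
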